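\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\dsum}{\sideset{}{^{\delta}}\sum}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{The Center of the Partition Algebra over a Commutative Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every commutative ring $R$, every $\delta\in R$ and every $r\geq 0$, the center of the partition algebra $\A_r^R(\delta)$ is the algebra of supersymmetric polynomials in the normalised Jucys-Murphy elements. Creedon proved this for semisimple complex partition algebras of even index. The center is free over $R$, with an explicit basis indexed by the partitions of size at most $r/2$. We also determine the centraliser of $\A_{r-1}^R(\delta)$ in $\A_r^R(\delta)$, the center of the partition category, and the centers of the quotients acting faithfully on tensor space, all over any $R$.
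\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}

The Jucys-Murphy elements (JM-elements) of the symmetric group $S_n$ are the commuting sums
\[ J_j=\sum_{1\leq i<j}(i,j), \qquad 1\leq j\leq n. \]
By theorems of Jucys \cite{Juc} and Murphy \cite{Mur}, the symmetric polynomials in $J_1,\dots,J_n$ form the center of the group algebra. This is true over every commutative ring. The reason is that suitable monomial symmetric polynomials in the $J_j$ are related to the class sums by a unitriangular integer matrix, compatibly with the filtration of Farahat and Higman \cite{FH}. A companion result, basic to the approach of Okounkov and Vershik \cite{OV}, says that the centraliser of $\mathbb{C}S_{n-1}$ in $\mathbb{C}S_n$ is generated by $J_n$ and the center of $\mathbb{C}S_{n-1}$.

For diagram algebras depending on a parameter, such theorems are usually proved first in the semisimple case, where it is enough to separate the simple modules. For the walled Brauer algebras this was done by Jung and Kim \cite{JK}. Their conjecture for arbitrary parameters was proved for $B_{r,1}(\delta)$ in \cite{CDPSW}, and recently for all walled Brauer algebras over an algebraically closed field of characteristic zero by Hirota \cite{Hir}, using arc algebras.

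\subsection*{The Partition Algebra}

The partition algebras form a chain $\A_0\subset\A_1\subset\A_2\subset\cdots$, with JM-elements $L_i\in\A_i$ due to Halverson and Ram \cite{HR} and Enyang \cite{Eny12}. Working over $\mathbb{C}$, Creedon showed that supersymmetric polynomials in the normalised elements $N_i=L_i-\delta/2$ are central, and that they exhaust the center of $\A_{2k}(\delta)$ when $\delta\notin\{0,1,\dots,2k-2\}$, that is, in the semisimple case \cite[Theorems 3.2.6 and 4.2.6]{Cre}. For the remaining parameters he showed that they separate the blocks, and left open whether they give the whole center. Brundan and Vargas \cite{BV} constructed closely related central elements using the Heisenberg category, and Comes and Ostrik \cite{CO} had earlier obtained central elements by interpolating class sums. Over $\mathbb{C}$ the dimension of the center can be extracted from the known structure of the blocks \cite{Mar,CO,BV}. We know of no earlier result showing that the JM-elements generate the center outside the semisimple case, nor of a description of the center in positive characteristic.

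Our main result, Theorem \ref{Main}, removes all of the hypotheses. Define $l_d$ by
\[ \sum_{d\geq 0}l_dt^d=\frac{\prod_{i \text{ odd}}(1+N_it)}{\prod_{i\text{ even}}(1-N_it)} \qquad (1\leq i\leq r), \]
and put $l_\mu=l_{\mu_1}l_{\mu_2}\cdots$ for a partition $\mu$. The $N_i$ are normalised in Definition \ref{Norm} in a way which includes Creedon's choice and does not require division by $2$. Then \emph{for every commutative ring $R$, every $\delta\in R$ and every $r\geq0$,}
\[ Z(\A_r^R(\delta))=SS_r[N_1,\dots,N_r]=\bigoplus_{|\mu|\leq\floor{r/2}}R\,l_\mu , \]
where $SS_r$ denotes the supersymmetric polynomials and each summand is free of rank one. So the center commutes with every change of base ring. The basis is of interest even in the semisimple case, where the one obtained in \cite{Cre} is not explicit.

The proof uses no representation theory of the partition algebra beyond its action on tensor space, and has two steps:
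\begin{itemize}
\item[(1)] View a central element as a function on directed graphs with at most $\floor{r/2}$ edges, and show that it is determined by its values on disjoint unions of paths.
\item[(2)] Show that on these graphs the values of suitable supersymmetric polynomials form a unitriangular matrix.
\end{itemize}
Step (2) transports Murphy's argument through Schur-Weyl duality. Step (1) replaces the dimension count of the semisimple case.

Section 2 contains the definitions. Section 3 compares the $l_d$ with symmetric polynomials in the $J_j$ and prepares step (2). In Section 4 we carry out step (1), prove the main theorem, and construct a second basis which plays the role of the class sums. In Section 5 we show that the centraliser of $\A_{r-1}$ in $\A_r$ is generated by $N_r$ and $Z(\A_{r-1})$, and that no description valid uniformly in $R$ can generate the centraliser of $\A_4$ in $\A_6$. Section 6 gives applications to the partition category, to tensor space and to blocks.

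\section{Definitions}

Throughout, $R$ is a commutative ring and $\delta\in R$. We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. An integer partition $\mu$, possibly empty, has size $|\mu|$ and $\len(\mu)$ parts. In this section we set up coordinates on the partition algebra and recall what we need about its JM-elements.

\subsection{The Partition Algebra $\A_r^R(\delta)$}

A \emph{diagram} is a set partition of $\{1,\dots,m\}\cup\{1',\dots,m'\}$, drawn with the unprimed vertices on top. The algebra $\A_{2m}=\A_{2m}^R(\delta)$ is free over $R$ on the diagrams. The product $\pi\gamma$ is formed by stacking $\pi$ above $\gamma$ and replacing each component contained in the middle row by a factor $\delta$. The subalgebra $\A_{2m-1}$ is spanned by the diagrams in which $m$ and $m'$ share a block, and $\A_{2m-2}$ embeds in it by adding the block $\{m,m'\}$. The \emph{generic} algebra is the one over $\Z[\bd]$ with parameter an indeterminate $\bd$. Every $\A_r^R(\delta)$ is obtained from it by base change.

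Let $s_i$ be the diagram of the transposition $(i,i+1)$. Let $p_{ij}$ have the block $\{i,j,i',j'\}$, and let $q_j$ have the blocks $\{1,\dots,j\}$ and $\{1',\dots,j'\}$, all other blocks being of the form $\{h,h'\}$.

\begin{defn}
Let $g=(g_1,\dots,g_m)$ be a list of pairs $g_i=(x_i,y_i)\in\N^2$. Label the vertex $i'$ by $x_i$ and the vertex $i$ by $y_i$. For $z\in\A_{2m}$, the \emph{entry} $z[g]=z[g_1,\dots,g_m]$ is the sum of the coefficients in $z$ of those diagrams on whose blocks the labelling is constant.
\end{defn}

The entry $z[g]$ depends only on which labels are equal. The entries are the coordinates of $z$ in the orbit basis (see \cite{BH}), and are obtained from the diagram coefficients by a transformation which is unitriangular for refinement. So $z\mapsto z[-]$ is a bijection from $\A_{2m}$ to the $R$-valued functions of $g$ that are invariant under permutations of $\N$. If $z\in\A_{2m-1}$, then $z[g]=0$ unless $x_m=y_m$.

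Let $V=V_n$ be the permutation module of $\Z S_n$, with basis $v_1,\dots,v_n$. The rule
\[ z(v_{x_1}\otimes\dots\otimes v_{x_m})=\sum_{y_1,\dots,y_m\in[n]}z[(x_1,y_1),\dots,(x_m,y_m)]\,v_{y_1}\otimes\dots\otimes v_{y_m} \]
defines an action of $\A_{2m}^{\Z}(n)$ on $V^{\otimes m}$ commuting with the diagonal action of $S_n$ \cite[Section 3]{HR}. The generic algebra acts through $\bd\mapsto n$. Put
\[ W_{2k}=V^{\otimes k},\qquad W_{2k+1}=V^{\otimes k}\otimes v_n. \]
Then $\A_r$ preserves $W_r$, and so does $S_{n'}$, where $n'=n$ for $r$ even and $n'=n-1$ for $r$ odd. The $S_n$-translates of $W_{2k+1}$ span $W_{2k+2}$, and the entries of a generic element are polynomials in $\bd$. Hence \emph{an element of the generic algebra $\A_r$ which acts as zero on $W_r$ for all large $n$ is zero.}

Let $\Omega$ be a countably infinite set and let $\phi:\Omega\to R$ take a constant value $\phi_\infty$ outside a finite set $S$. We define the \emph{$\delta$-sum}
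\[ \dsum_{c}\phi(c)=\sum_{c\in S}\phi(c)+(\delta-|S|)\phi_\infty . \]
It does not depend on $S$. If $\Omega=\N$, $\delta=n$ and $S\subseteq[n]$, it is the ordinary sum over $[n]$.

\begin{lem}\label{Rules}
Let $z\in\A_{2m}$ and let $g$ be as above.
\begin{itemize}
\item[(1)] $(s_izs_i)[g]$ is the entry of $z$ at the list with $g_i$ and $g_{i+1}$ exchanged.
\item[(2)] $(p_{ij}z)[g]$ equals $z[g]$ if $y_i=y_j$, and $(zp_{ij})[g]$ equals $z[g]$ if $x_i=x_j$. Otherwise they are zero.
\item[(3)] If $g_1=\dots=g_j=(x,y)$, then
\begin{align*}
(q_jz)[g]&=\dsum_c z[(x,c),\dots,(x,c),g_{j+1},\dots,g_m],\\
(zq_j)[g]&=\dsum_c z[(c,y),\dots,(c,y),g_{j+1},\dots,g_m].
\end{align*}
\end{itemize}
\end{lem}

\begin{proof}
By linearity and base change we may take $z$ to be a diagram in the generic algebra. Both sides of each identity are then polynomials in $\bd$. At $\bd=n$, for $n$ large, the identities are instances of matrix multiplication on $V^{\otimes m}$.
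\end{proof}

\subsection{The Jucys-Murphy Elements}

We use the elements $L_1=0,L_2=q_1,L_3,\dots$ given by Enyang's recursion, indexed as in \cite[Section 2.2]{Cre}. The recursion has coefficients in $\Z[\bd]$, so they are defined over every $R$. We need only the following facts, of which the second characterises the $L_i$. See \cite[Theorem 3.8 and Section 5]{Eny12}, and also \cite[Section 2]{CDV}.

\begin{thm}[Enyang]\label{Enyang} \
\begin{itemize}
\item[(1)] $L_i$ lies in $\A_i$ and commutes with $\A_{i-1}$. In particular the $L_i$ commute with each other.
\item[(2)] For $u\in V^{\otimes k}$ and $a\in[n]$, with the convention $(a,a)=1\in S_n$,
\[ L_{2k+1}(u\otimes v_a)=n\,u\otimes v_a-\sum_{b=1}^n(a,b)u\otimes v_a,\qquad L_{2k+2}(u\otimes v_a)=\sum_{b=1}^n(a,b)u\otimes v_b . \]
\end{itemize}
\end{thm}

\begin{defn}\label{Norm}
Fix any $\theta\in R$. The \emph{normalised JM-elements} are
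\[ N_{2i-1}=L_{2i-1}-\delta+\theta,\qquad N_{2i}=L_{2i}-\theta . \]
\end{defn}

Creedon's normalisation is $\theta=\delta/2$. The choice $\theta=1$, which up to signs is that of \cite{CDV}, is the convenient one for proofs. For $\theta=1$ and $u\in V^{\otimes k}$, Theorem \ref{Enyang} gives
\begin{equation}\label{Nact}
N_{2k+1}(u\otimes v_n)=-(J_nu)\otimes v_n,\qquad N_{2k+2}^{\,j}(u\otimes v_n)=J_n^{\,j}(u\otimes v_n)\quad(j\geq0).
\end{equation}
In the second formula $J_n$ acts diagonally. The case $j=1$ implies the general case because $N_{2k+2}$ commutes with $S_n$.

\section{Central Subalgebra}

In this section we show that supersymmetric polynomials in the $N_i$ act on tensor space as symmetric polynomials in the $J_j$, and we compute the leading terms of the latter.

\subsection{Supersymmetric Polynomials}

\begin{defn}
A polynomial $p\in R[x_1,\dots,x_r]$ is \emph{supersymmetric} if it is symmetric in the variables of odd index, symmetric in those of even index, and, when $r\geq2$, the polynomial $p(y,-y,x_3,\dots,x_r)$ does not involve $y$. These polynomials form an algebra $SS_r[x]$. The \emph{elementary} ones are defined by
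\[ \sum_{d\geq0}l_d(x_1,\dots,x_r)t^d=\frac{\prod_{i\text{ odd}}(1+x_it)}{\prod_{i\text{ even}}(1-x_it)}. \]
We write $l_\mu=\prod_il_{\mu_i}$, and $SS_r[N_1,\dots,N_r]$ for the image of $SS_r[x]$ under $x_i\mapsto N_i$.
\end{defn}

The next result is due to Stembridge \cite{Stem} in characteristic zero; see also \cite{PT}. We recall the standard argument to make clear that it works over $R$.

\begin{prop}\label{Gens}
The $l_d$ generate $SS_r[x]$ as an $R$-algebra.
\end{prop}

\begin{proof}
The cases $r\leq1$ are clear. For $r\geq2$, the substitution $x_1=-x_2=y$ maps $SS_r[x]$ to the supersymmetric polynomials in $x_3,\dots,x_r$, and sends $l_d$ to $l_d$. By induction it suffices to treat a polynomial $p$ in its kernel. By symmetry $p$ vanishes at $x_i=-x_j$ whenever $i$ is odd and $j$ is even. Each factor of $D=\prod_{i\text{ odd},\,j\text{ even}}(x_i+x_j)$ is a non-zero-divisor modulo every other factor, so $D$ divides $p$. The quotient is symmetric in both sets of variables. Thus $p$ is an $R$-combination of products $D\,s_\alpha(x_1,x_3,\dots)s_\beta(x_2,x_4,\dots)$, where $s_\alpha,s_\beta$ are Schur polynomials. By the Berele-Regev factorisation \cite{BR} (see \cite[I.3, Example 23]{Mac}), each nonzero such product is a supersymmetric Schur polynomial $\det(l_{\lambda_i-i+j})$. This is an identity over $\Z$, so it holds over $R$.
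\end{proof}

\begin{lem}\label{Shift}
Changing $\theta$ changes $l_d(N_1,\dots,N_r)$ by an $R$-combination of the $l_e(N_1,\dots,N_r)$ with $e<d$. Hence $SS_r[N_1,\dots,N_r]$ is independent of $\theta$, and so is the span of the $l_\mu(N_1,\dots,N_r)$ with $|\mu|\leq d$.
\end{lem}

\begin{proof}
Let $\epsilon\in\{0,1\}$ be the parity of $r$. Then $\sum_dl_du^{\epsilon-d}=\prod_{i\text{ odd}}(u+N_i)/\prod_{i\text{ even}}(u-N_i)$. Replacing $\theta$ by $\theta+\eta$ replaces $u$ by $u+\eta$ on the right. Now expand each $(u+\eta)^{\epsilon-d}$ in powers of $u^{-1}$.
\end{proof}

From now on $\theta=1$ unless stated otherwise.

\subsection{Comparison with the Symmetric Group}

Let $\Lambda=\Z[h_1,h_2,\dots]$ be the ring of symmetric functions. The products $h_\mu$ and the monomial functions $m_\mu$ with $|\mu|=d$ are both $\Z$-bases of its degree $d$ part. Let
\[ \ev_r:\Lambda\to\A_r,\qquad h_d\mapsto l_d(N_1,\dots,N_r), \]
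a ring homomorphism. The coefficient of $t$ in the following proposition goes back to \cite[Section 3]{HR}. The full series is the tensor space counterpart of the central elements of \cite{BV}.

\begin{prop}\label{Compare}
Let $P_n(t)=\prod_{j=0}^{n-1}(1-jt)$. The series $\sum_dl_d(N_1,\dots,N_r)t^d$ acts on $W_r$ as
\[ P_n(t)\prod_{j=1}^{n'}(1-J_jt)^{-1}=P_n(t)\sum_{d\geq0}h_d(J_1,\dots,J_{n'})t^d . \]
\end{prop}

\begin{proof}
Write $l^{(r)}$ for the series, and $H_m=\prod_{j\leq m}(1-J_jt)^{-1}$. The coefficients of $H_m$ are central in $\Z S_m$ by \cite{Juc}. We use induction on $r$. On the trivial module $W_0$ the element $J_j$ acts as $j-1$, so $P_nH_n$ acts as $1$.

Assume the result for $r=2k$. By \eqref{Nact}, $l^{(2k+1)}=(1+N_{2k+1}t)l^{(2k)}$ acts on $W_{2k+1}$ as
\[ (1-J_nt)P_nH_n\otimes1=P_nH_{n-1}\otimes1. \]
This is the diagonal action of $P_nH_{n-1}$, since $S_{n-1}$ fixes $v_n$. This gives the result for $2k+1$.

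For $w\in W_{2k+1}$ the coefficients of $P_nH_{n-1}w$ lie in $W_{2k+1}$. So \eqref{Nact} gives
\[ l^{(2k+2)}w=(1-N_{2k+2}t)^{-1}P_nH_{n-1}w=(1-J_nt)^{-1}P_nH_{n-1}w=P_nH_nw . \]
Both $l^{(2k+2)}$ and $P_nH_n$ commute with $S_n$, so they agree on all of $W_{2k+2}$.
\end{proof}

\begin{cor}\label{Central}
We have $SS_r[N_1,\dots,N_r]\subseteq Z(\A_r^R(\delta))$. Moreover $\ev_r(m_\mu)$ acts on $W_r$ as $(m_\mu+F)(J_1,\dots,J_{n'})$, for some $F\in\Lambda$, depending on $n$, whose terms have degree less than $|\mu|$.
\end{cor}

\begin{proof}
For every $n$, the generic element $l_d(N_1,\dots,N_r)$ acts on $W_r$ as an element of $\Z S_{n'}$, and so commutes with the action of $\A_r$. It is therefore central. The first claim follows by base change and Proposition \ref{Gens}. The second holds because $l_d$ acts as $h_d$ plus an integer combination of $h_0,\dots,h_{d-1}$, evaluated at the $J_j$.
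\end{proof}

Over $\mathbb{C}$ the first claim is \cite[Theorem 3.2.6]{Cre}.

\subsection{Leading Terms}

We regard a finite set $G$ of pairs $(x,y)$ as a directed graph with edges $x\to y$, whose \emph{vertices} are the points occurring in some edge. Call $G$ a \emph{partial injection} if $x=x'\iff y=y'$ for any two edges $(x,y)$ and $(x',y')$. Such a graph is a disjoint union of directed paths and directed cycles, a loop being a cycle. We call $G$ \emph{acyclic} if it is a partial injection without cycles. Its \emph{shape} is then the partition listing the numbers of edges in its paths.

If a point $*$ is marked, the \emph{marked shape} of an acyclic graph is $(j,\mu)$, where $j$ is the number of edges in the path through $*$, and $\mu$ is the shape of the remaining paths. Here $j=0$ if $*$ is not a vertex. Write $(i,\nu)\prec(j,\mu)$ if
\[ i+|\nu|<j+|\mu|,\qquad\text{or}\qquad i+|\nu|=j+|\mu|\ \text{ and }\ \len(\nu)<\len(\mu). \]
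This is a strict partial order. We write $\nu\prec\mu$ for $(0,\nu)\prec(0,\mu)$.

The \emph{degree} of $w\in S_n$ is $n$ minus its number of cycles, counting fixed points. It is the least number of transpositions with product $w$. An element $\zeta=\sum_w\zeta_ww$ of the group ring has degree at most $d$ if every permutation in its support does. Identifying $w$ with its graph $\{(x,w(x))\}$, put
\[ \zeta(G)=\sum_{w\supseteq G}\zeta_w \qquad (G\subseteq[n]^2). \]
For $G$ acyclic, let $\overline G\in S_n$ be the permutation which closes each path of $G$ into a cycle and fixes all other points.

\begin{lem}\label{Degree}
Let $G\subseteq[n]^2$ be acyclic and let $\zeta$ have degree at most $d$. Then $\zeta(G)=0$ if $|G|>d$, and $\zeta(G)=\zeta_{\overline G}$ if $|G|=d$. If $n$ is not a vertex of $G$, the same holds for $\zeta(G\cup\{(n,n)\})$.
\end{lem}

\begin{proof}
The graph $G$ splits $[n]$ into $n-|G|$ components. If $w\supseteq G$, then each component lies in one cycle of $w$. So $w$ has degree at least $|G|$, with equality only for $w=\overline G$. Finally, $\overline G$ fixes $n$ if $n$ is not a vertex.
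\end{proof}

The next lemma is Murphy's triangularity argument \cite{Mur}, with a marked point added.

\begin{lem}\label{Murphy}
Mark the point $n$. Let $\zeta=J_n^{\,j}\,(m_\mu+F)(J_1,\dots,J_{n-1})$, where the terms of $F\in\Lambda$ have degree less than $|\mu|$. Let $G\subseteq[n]^2$ be acyclic of marked shape $(i,\nu)$. Then $\zeta(G)=1$ if $(i,\nu)=(j,\mu)$. In all other cases $\zeta(G)=0$ unless $(i,\nu)\prec(j,\mu)$. When $i=0$, the same holds for $\zeta(G\cup\{(n,n)\})$.
\end{lem}

\begin{proof}
Put $d=j+|\mu|$ and $e=\len(\mu)$. Then $\zeta$ has degree at most $d$, and the part coming from $F$ has smaller degree. By Lemma \ref{Degree} we may assume that $i+|\nu|=d$ and $\len(\nu)\geq e$, and we must find the coefficient of $w=\overline G$ in $m_\mu(J_1,\dots,J_{n-1})J_n^{\,j}$. This element is the sum of the monomials
\[ J_{b_1}^{d_1}\cdots J_{b_e}^{d_e}J_n^{\,j}, \]
where $b_1<\dots<b_e<n$ and $(d_1,\dots,d_e)$ is a rearrangement of $\mu$. Expand each monomial into words of $d$ transpositions.

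Suppose that one of these words has product $w$, and view its transpositions as the edges of a graph on $[n]$. This graph has at least $n-d$ components, each stable under $w$, while $w$ has exactly $n-d$ cycles. So the graph is a forest whose components are the cycles of $w$. Each of the $\len(\nu)$ nontrivial cycles not containing $n$ must contain some $b_h$. As $\len(\nu)\geq e$, each contains exactly one, and the cycle of $n$ contains none. So the component of $b_h$ is a star with $d_h$ edges whose center $b_h$ is its largest point, and the component of $n$ is a star with $j$ edges and center $n$. Thus $(i,\nu)=(j,\mu)$, and $w$ determines the monomial.

A cycle of length $s+1$ through $b$ is, in exactly one way, a product of $s$ transpositions all moving $b$. So when $(i,\nu)=(j,\mu)$, exactly one word has product $w$.
\end{proof}

Applying the lemma in $S_{n+1}$ with $j=0$ gives the corresponding statement for $(m_\mu+F)(J_1,\dots,J_n)$ and unmarked shapes.

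\section{The Center}

We now bound the center from above. The commutation relations will become linear relations among the entries, and these can be solved without division.

\subsection{Harmonic Functions}

Let $\Omega$ be either a countably infinite set, with sums over $\Omega$ understood as $\delta$-sums, or a finite set, with ordinary sums. We consider $R$-valued functions $f$ on the sets $G\subseteq\Omega^2$ with $|G|\leq k$. When $\Omega$ is infinite we require $f$ to be invariant under all permutations of $\Omega$ fixing some finite subset pointwise, so that the sums below are defined.

\begin{defn}
Such a function is \emph{harmonic} if it vanishes on graphs which are not partial injections, and
\begin{equation}\label{Harm}
\sum_{c}f(G\cup\{(x,c)\})=f(G)=\sum_{c}f(G\cup\{(c,y)\})
\end{equation}
whenever $|G|<k$ and $x,y\in\Omega$.
\end{defn}

Let $k\leq m$, let $z\in\A_{2m}$ commute with $\A_{2k}$, and fix a list $\tau=(g_{k+1},\dots,g_m)$. For $G\subseteq\N^2$ with $|G|\leq k$, define
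\[ z_\tau(G)=z[g_1,\dots,g_k,\tau]\qquad\text{if }G=\{g_1,\dots,g_k\}, \]
where repetitions are allowed. This covers all $G$, except for $G=\emptyset$ when $k\geq1$. In that case put
\[ z_\tau(\emptyset)=\dsum_cz[(1,c),\dots,(1,c),\tau]. \]
When $k=m$ we write $z(G)$.

\begin{prop}\label{IsHarm}
The function $z_\tau$ is well defined and harmonic. It is invariant under the permutations of $\N$ which fix the labels occurring in $\tau$.
\end{prop}

\begin{proof}
We may assume $k\geq1$, and we suppress $\tau$. By Lemma \ref{Rules}, commutation with the $s_i$ and $p_{ij}$ in $\A_{2k}$ shows that $z[g_1,\dots,g_k]$ is symmetric in $g_1,\dots,g_k$, and vanishes unless $\{g_1,\dots,g_k\}$ is a partial injection. Commutation with $q_1$ gives
\begin{equation}\label{qone}
\dsum_cz[(x,c),g_2,\dots,g_k]=\dsum_cz[(c,y),g_2,\dots,g_k]
\end{equation}
for all $x,y$. The left side does not involve $y$ and the right side does not involve $x$. So both equal a quantity $T$ depending only on $g_2,\dots,g_k$.

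Take $x=x_i$ with $2\leq i\leq k$. Only $c=y_i$ can contribute on the left, so $T=z[g_i,g_2,\dots,g_k]$ for every such $i$. Hence an entry does not change when one copy of a repeated edge is replaced by another edge of the list. Together with reordering, these moves connect any two lists with the same underlying set. So $z_\tau$ is well defined.

If $0<|G|<k$, write $G=\{g_2,\dots,g_k\}$. Then $T=z_\tau(G)$, and \eqref{qone} becomes \eqref{Harm}. For $G=\emptyset$, commutation with $q_k$ gives
\[ \dsum_cz[(x,c),\dots,(x,c)]=\dsum_cz[(c,y),\dots,(c,y)] \]
for all $x,y$, so both sides equal $z_\tau(\emptyset)$. The invariance is inherited from that of the entries.
\end{proof}

\begin{lem}\label{Acyclic}
A harmonic function which vanishes on all acyclic graphs is zero.
\end{lem}

\begin{proof}
We show $f(G)=0$ for each partial injection $G$, by induction on its number of cycles. Let $(x,y)$ be an edge on a cycle of $G$, and put $G'=G\setminus\{(x,y)\}$. Then $G'$ has fewer cycles than $G$, and its path ending at $x$ starts at $y$ (this path is a single point if $x=y$). For $c\neq y$, the graph $G'\cup\{(x,c)\}$ therefore either fails to be a partial injection or has the same cycles as $G'$. In the relation
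\[ f(G')=\sum_cf(G'\cup\{(x,c)\}), \]
all terms thus vanish by induction, except possibly the term $f(G)$ with $c=y$. That term has coefficient $1$, so it vanishes too.
\end{proof}

The values $z_\tau(G)$ are compatible with base change. For a generic element $z$ commuting with $\A_{2k}$ they can be read off from tensor space. Indeed the matrix entry of $w\in S_n$ at a list $g$ is $1$ if $w$ contains every $g_i$, and is $0$ otherwise. So for $n$ large, $G\subseteq[n]^2$ with $|G|\leq k$, and $\zeta\in\Z S_n$, we have at $\bd=n$:
\begin{equation}\label{Eval}
\begin{aligned}
z(G)&=\zeta(G)&&\text{if $z\in\A_{2k}$ acts on $W_{2k}$ as $\zeta$},\\
z_{(n,n)}(G)&=\zeta(G)&&\text{if $z\in\A_{2k+1}$ acts on $W_{2k+1}$ as $\zeta\otimes1$},\\
z_{(n,y)}(G)&=\zeta(G\cup\{(n,y)\})&&\text{if $z\in\A_{2k+2}$ agrees on $W_{2k+1}$ with the diagonal action of $\zeta$}.
\end{aligned}
\end{equation}
The case $G=\emptyset$, $k\geq 1$ follows from the case $G=\{(1,c)\}$ by summing over $c$.

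\subsection{The Main Theorem}

\begin{thm}\label{Main}
Let $R$ be a commutative ring, let $\delta,\theta\in R$ and let $r\geq0$. Then
\[ Z(\A_r^R(\delta))=SS_r[N_1,\dots,N_r], \]
and this is a free $R$-module with basis $\{l_\mu(N_1,\dots,N_r):|\mu|\leq\floor{r/2}\}$.
\end{thm}

\begin{proof}
Put $k=\floor{r/2}$ and $I=\{\mu:|\mu|\leq k\}$. A spanning set of $|I|$ elements in a free module of rank $|I|$ is a basis, so by Lemma \ref{Shift} we may take $\theta=1$. Mark a point $*\in\N$. For each $\nu\in I$ choose an acyclic graph $G_\nu$ of shape $\nu$ avoiding $*$. For $z$ central, put
\[ f=\begin{cases} z(-), & r=2k,\\ z_{(*,*)}(-), & r=2k+1,\end{cases}\qquad\qquad\varphi_\nu(z)=f(G_\nu). \]
We claim that $\Phi=(\varphi_\nu)_{\nu\in I}:Z(\A_r)\to R^I$ is an isomorphism.

\emph{Injectivity.} The function $f$ determines all entries of $z$. For odd $r$ this is because the entries vanish unless $g_{k+1}$ is a loop, and we may relabel that loop as $(*,*)$. Suppose that $\Phi(z)=0$. If $r$ is even, every acyclic graph with at most $k$ edges is a relabelling of some $G_\nu$, so $f$ vanishes on it. If $r$ is odd, the same applies to the acyclic graphs avoiding $*$. In that case $z$ also commutes with $p_{i,k+1}\in\A_{2k+1}$ for $i\leq k$, so $f(G)=0$ unless $G\cup\{(*,*)\}$ is a partial injection. Hence $f$ vanishes on the acyclic graphs having $*$ as a vertex as well. In both cases $z=0$ by Proposition \ref{IsHarm} and Lemma \ref{Acyclic}.

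\emph{Surjectivity.} The elements $b_\mu=\ev_r(m_\mu)$, for $\mu\in I$, are central by Corollary \ref{Central}. We compute $\varphi_\nu(b_\mu)\in\Z[\bd]$ in the generic algebra. Take $n$ large and relabel so that $*=n$. By Corollary \ref{Central} and \eqref{Eval}, the value of $\varphi_\nu(b_\mu)$ at $\bd=n$ is $\zeta(G_\nu)$, where $\zeta=(m_\mu+F)(J_1,\dots,J_{n'})$. By Lemma \ref{Murphy} this is $1$ for $\nu=\mu$, and is $0$ for $\nu\neq\mu$ unless $\nu\prec\mu$. As this holds for all large $n$, the matrix $(\varphi_\nu(b_\mu))$ is unitriangular over $\Z[\bd]$. It therefore remains invertible over $R$.

This proves the claim, and shows that the $b_\mu$ form a basis of the center. The $m_\mu$ and the $h_\mu$ with $\mu\in I$ are $\Z$-bases of the same subgroup of $\Lambda$, so the $l_\mu=\ev_r(h_\mu)$ also form a basis. Thus $Z(\A_r)\subseteq SS_r[N_1,\dots,N_r]$, and Corollary \ref{Central} gives the reverse inclusion.
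\end{proof}

\begin{cor}
The center of $\A_r^R(\delta)$ is generated by $l_1,\dots,l_{\floor{r/2}}$. For every ring homomorphism $R\to R'$ with $\delta\mapsto\delta'$, the natural map $R'\otimes_RZ(\A_r^R(\delta))\to Z(\A_r^{R'}(\delta'))$ is an isomorphism.
\end{cor}

\begin{ex}
The center of $\A_4^R(\delta)$ always has the basis $1,l_1,l_1^2,l_2$. This includes the non-semisimple complex algebras with $\delta\in\{0,1,2\}$, and all parameters in characteristic $2$.
\end{ex}

\subsection{Class Sums}

For $r=2k$ we can describe the basis dual to the coordinates $\varphi_\nu$. Given $\mu$, let $\mathcal B$ run over the unordered families of disjoint subsets of $[n]$ with sizes $\mu_1+1,\mu_2+1,\dots$. Let $S_{\mathcal B}$ be the product of the symmetric groups on the members of $\mathcal B$, and put
\[ K_\mu(n)=(-1)^{|\mu|}\sum_{\mathcal B}\sum_{w\in S_{\mathcal B}}\sgn(w)\,w\ \in Z(\Z S_n). \]
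Antisymmetrisers of this kind also describe the annihilator of tensor space \cite{BDM}.

\begin{thm}\label{ClassSums}
For each $\mu$ there is a unique element $K_\mu$ of the generic algebra $\A_{2k}$ which acts on $V_n^{\otimes k}$ as $K_\mu(n)$ for all large $n$. It is central, and it is zero if $|\mu|>k$. The $K_\mu$ with $|\mu|\leq k$ form a basis of $Z(\A_{2k}^R(\delta))$, and every central element $z$ satisfies
\[ z=\sum_{|\mu|\leq k}\varphi_\mu(z)K_\mu . \]
\end{thm}

\begin{proof}
Fix a graph $G$ with vertex set $U$, and let $X\subseteq U$ be the set of sources of its edges. Consider the contribution of a family $\mathcal B$ to $K_\mu(n)(G)$. If a member of $\mathcal B$ has two points outside $X$, then right multiplication by their transposition is a sign-reversing involution on $\{w\in S_{\mathcal B}:w\supseteq G\}$, and the contribution is zero. So we keep only the families in which each member has at most one point outside $X$. In particular
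\begin{equation}\label{Small}
K_\mu(n)(G)=0\qquad\text{if }|G|<|\mu|.
\end{equation}
Group the remaining families according to the set of pairs $\{(B\cap U,|B|):B\in\mathcal B\}$. The sets $B\cap U$ are nonempty and disjoint. So a group in which $s$ members leave $U$ contains $(n-|U|)(n-|U|-1)\cdots(n-|U|-s+1)$ families. These differ only by relabelling points outside $U$, so they all make the same contribution, and it is independent of $n$. Hence $K_\mu(n)(G)$ is given by a polynomial in $n$ with integer coefficients. These polynomials are invariant under relabelling $G$, so they are the entries of a unique generic element $K_\mu$. It is central because it acts through $\Z S_n$, and it vanishes for $|\mu|>k$ by \eqref{Small}.

By \eqref{Eval} and \eqref{Small}, $\varphi_\nu(K_\mu)=0$ if $|\nu|<|\mu|$. The element $K_\mu(n)$ has degree at most $|\mu|$, and its part of degree $|\mu|$ is the sum of the permutations conjugate to $\overline{G_\mu}$. So for $|\nu|\geq|\mu|$, Lemma \ref{Degree} shows that $\varphi_\nu(K_\mu)$ is $1$ if $\nu=\mu$ and $0$ otherwise. The result follows because $\Phi$ is an isomorphism.
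\end{proof}

\section{Centralisers}

For $r\leq s$, write $Z(\A_r,\A_s)$ for the centraliser of $\A_r$ in $\A_s$. We extend the main theorem to $s=r+1$, and then show that it does not extend to $s=r+2$.

\subsection{Consecutive Algebras}

\begin{lem}\label{Slide}
Let $\Omega$ be infinite, and let $f$ be harmonic and invariant under the permutations fixing a marked point $*$. Then the value of $f$ on an acyclic graph depends only on its marked shape.
\end{lem}

\begin{proof}
By invariance, $f(G)$ depends only on the marked shape and on the position of $*$ along its path. Suppose that this path runs from $a\neq*$ to $b$, with first edge $(a,a')$. Put $G'=G\setminus\{(a,a')\}$, so that $a$ is not a vertex of $G'$. By \eqref{Harm},
\[ \dsum_cf(G'\cup\{(a,c)\})=\dsum_cf(G'\cup\{(c,a)\}). \]
Compute both sides with $S$ consisting of $a$, $*$ and the vertices of $G'$. The terms with $c=a$ agree. The terms with $c\notin S$ agree, as each adds a new unmarked path with one edge. For each unmarked path of $G'$, the term on the left with $c$ its first vertex agrees with the term on the right with $c$ its last vertex, as each lengthens that path by one. Apart from graphs which are not partial injections, there remain only $c=a'$ on the left and $c=b$ on the right. Thus $f(G)=f(G'\cup\{(b,a)\})$. The new graph has the same marked shape, with $*$ one step closer to the start of its path. Repeating this moves $*$ to the start.
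\end{proof}

\begin{thm}\label{Centraliser}
Let $R$ be a commutative ring, let $\delta,\theta\in R$ and let $r\geq1$. Then $Z(\A_{r-1},\A_r)$ is a free $R$-module with basis
\[ N_r^{\,j}\,l_\mu(N_1,\dots,N_{r-1}),\qquad j\geq0,\quad|\mu|\leq\floor{(r-1)/2},\quad j+|\mu|\leq\floor{r/2}. \]
In particular it is commutative, and is generated by $Z(\A_{r-1})$ and $N_r$.
\end{thm}

\begin{proof}
Let $I$ be the set of pairs $(j,\mu)$ in the statement. The listed elements lie in the centraliser. As $I$ is closed under decreasing $j$ or $|\mu|$, Lemma \ref{Shift} allows us to take $\theta=1$. Write $r=2k+1$ or $r=2k+2$, and fix distinct points $*,\circ\in\N$. For $(i,\nu)\in I$ choose an acyclic graph $G_{i,\nu}$ of marked shape $(i,\nu)$ whose marked path, if $i\geq1$, begins with the edge $(*,\circ)$. For $z$ in the centraliser, put
\[ \varphi_{i,\nu}(z)=\begin{cases} z_{(*,*)}(G_{i,\nu}), & \text{if $r$ is odd or $i=0$},\\ z_{(*,\circ)}(G_{i,\nu}\setminus\{(*,\circ)\}), & \text{if $r$ is even and $i\geq1$}.\end{cases} \]

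\emph{Injectivity.} Suppose that all $\varphi_{i,\nu}(z)$ vanish. If $r$ is odd, then $I=\{(i,\nu):i+|\nu|\leq k\}$, so Lemmas \ref{Slide} and \ref{Acyclic} give $z_{(*,*)}=0$ and hence $z=0$.

Let $r$ be even. Then $z$ is determined by $z_{(*,*)}$ and $z_{(*,\circ)}$. Since $z$ commutes with $p_{h,k+1}$ for $h\leq k$, we have $z_{(*,y)}(G)=0$ unless $G\cup\{(*,y)\}$ is a partial injection. The vanishing of the $\varphi_{0,\nu}(z)$ now gives $z_{(*,*)}=0$, as in the proof of Theorem \ref{Main}.

To treat $z_{(*,\circ)}$, let $\sigma$ be the transposition exchanging $*$ and $\circ$, and put
\[ G^\sigma=\{(x,\sigma(y)):(x,y)\in G\},\qquad f(G)=z_{(*,\circ)}(G^\sigma). \]
Then $f$ is harmonic, is invariant under the permutations fixing $*$ and $\circ$, and vanishes unless $G\cup\{(*,*)\}$ is a partial injection. So $f$ vanishes on the acyclic graphs having $*$ as a vertex, and its restriction to $\Omega=\N\setminus\{*\}$ is harmonic with parameter $\delta-1$. Mark the point $\circ\in\Omega$. Let $G\subseteq\Omega^2$ be acyclic of marked shape $(i,\nu)$, with $i+|\nu|\leq k$ and no edge ending at $\circ$. Then $G^\sigma=G$, and $G\cup\{(*,\circ)\}$ is a relabelling of $G_{i+1,\nu}$. Hence $f(G)=\varphi_{i+1,\nu}(z)=0$. By Lemma \ref{Slide}, $f$ vanishes on all acyclic graphs in $\Omega$. So $f=0$ by Lemma \ref{Acyclic}, and $z=0$.

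\emph{Surjectivity.} For $(j,\mu)\in I$ put
\[ b_{j,\mu}=((-1)^rN_r)^j\ev_{2k+1}(m_\mu)\in Z(\A_{r-1},\A_r). \]
Work in the generic algebra, take $n$ large and relabel so that $*=n$. Let $\zeta=J_n^{\,j}(m_\mu+F)(J_1,\dots,J_{n-1})$, with $F$ as in Corollary \ref{Central}. By that corollary and \eqref{Nact}, $b_{j,\mu}$ agrees on $W_{2k+1}$ with $\zeta\otimes1$ if $r$ is odd, and with the diagonal action of $\zeta$ if $r$ is even. By \eqref{Eval}, the value of $\varphi_{i,\nu}(b_{j,\mu})$ at $\bd=n$ is $\zeta(G_{i,\nu})$, except when $r$ is even and $i=0$, when it is $\zeta(G_{0,\nu}\cup\{(n,n)\})$. By Lemma \ref{Murphy}, the matrix $(\varphi_{i,\nu}(b_{j,\mu}))$ is unitriangular. So the $b_{j,\mu}$ form a basis of the centraliser over every $R$.

Finally, each $b_{j,\mu}$ lies in the span of the elements in the statement. For even $r$ this is immediate. For odd $r$ it follows from
\[ l_d(N_1,\dots,N_r)=l_d(N_1,\dots,N_{r-1})+N_r\,l_{d-1}(N_1,\dots,N_{r-1}). \]
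So those $|I|$ elements span a free module of rank $|I|$, and form a basis.
\end{proof}

\subsection{Two Steps}

\begin{prop}
Let $R=\mathbb{F}_2$ and $\delta=1$. Some element of $Z(\A_4,\A_6)$ is not the specialisation of an element of the generic centraliser. Hence this centraliser is not generated by specialisations of elements centralising $\A_4$ over $\Z[\bd]$.
\end{prop}

\begin{proof}
Define $z\in\A_6$ by setting $z[g_1,g_2,g_3]=1$ if $x_1\neq x_2$ and the labels $y_1,y_2,x_3,y_3$ are distinct, and setting all other entries to zero. By Lemma \ref{Rules}, $z$ commutes with $s_1$, and $p_{12}z=zp_{12}=0$. Every entry of $q_1z$ is $0$ or $\delta-3$, and every entry of $zq_1$ is $0$ or $\delta-1$. So both products vanish. As $s_1,p_{12},q_1$ generate $\A_4$, we get $z\in Z(\A_4,\A_6)$. Note that
\[ z[(1,3),(2,4),(1,2)]=1,\qquad z[(3,1),(4,2),(1,2)]=0. \]

We show that these two entries are equal for every $\tilde z$ in the generic centraliser. Put $f=\tilde z_{(1,2)}$ and specialise to $\bd=n\geq4$. By \eqref{Harm} and inclusion-exclusion, the two sums
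\[ \sum_{3\leq a,b\leq n}f(\{(1,a),(2,b)\}),\qquad\sum_{3\leq a,b\leq n}f(\{(a,1),(b,2)\}) \]
are both equal to
\[ f(\emptyset)-\sum_{x,y\in\{1,2\}}f(\{(x,y)\})+f(\{(1,1),(2,2)\})+f(\{(1,2),(2,1)\}). \]
By invariance, these sums are $(n-2)(n-3)$ times the two entries in question. So the entries agree at every $n\geq4$, and hence in $\Z[\bd]$.
\end{proof}

\section{Applications}

We finish with three consequences of Section 4.

\subsection{The Partition Category}

The partition category over $R$ has objects $k\geq0$. Its morphisms are $R$-combinations of diagrams with possibly different numbers of top and bottom vertices, and $\End(k)=\A_{2k}$. Its center is the algebra of natural endomorphisms of the identity functor.

\begin{cor}
The center of the partition category consists of the formal sums $\sum_\mu a_\mu K_\mu$ over all partitions $\mu$, with arbitrary and uniquely determined coefficients $a_\mu\in R$.
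\end{cor}

\begin{proof}
On every $V_n^{\otimes k}$ the element $K_\mu$ acts as the same element of $\Z S_n$, and diagrams act as $S_n$-homomorphisms. So $K_\mu$ is natural, first over $\Z[\bd]$ and then over $R$. By Theorem \ref{ClassSums} a formal sum is finite on each object, and its coefficients are determined.

Conversely, let $(z_k)$ be natural and write $z_k=\sum_{|\mu|\leq k}a^{(k)}_\mu K_\mu$. Let $\iota:k\to k+1$ be the identity diagram with a singleton added to the top row. Then
\[ \iota z_k=z_{k+1}\iota=\iota\sum_{|\mu|\leq k}a_\mu^{(k+1)}K_\mu. \]
Composing with $\iota$ sends distinct diagrams to distinct diagrams, so it is injective. Hence $a_\mu^{(k+1)}=a_\mu^{(k)}$ for $|\mu|\leq k$.
\end{proof}

\subsection{Tensor Space}

Let $n,k\geq1$ and $E=\End_{RS_n}(R\otimes V_n^{\otimes k})$. This is a quotient of $\A_{2k}^R(n)$, and a proper one when $n<2k$ and $R\neq0$. The center of a quotient can be larger than the image of the center, but here it is not.

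\begin{thm}
The center of $E$ is free over $R$. A basis is given by the actions of the class sums of $S_n$ whose elements have at least $n-k$ cycles. The map $Z(\A_{2k}^R(n))\to Z(E)$ is surjective.
\end{thm}

\begin{proof}
An element of $Z(E)$ commutes with the operators $s_i,p_{ij},q_j$. Its matrix entries satisfy Lemma \ref{Rules} with ordinary sums over $[n]$. So the proof of Proposition \ref{IsHarm} turns them into an $S_n$-invariant harmonic function on $\Omega=[n]$. The acyclic graphs on $[n]$ with at most $k$ edges have shapes in
\[ I=\{\nu:|\nu|\leq k,\ |\nu|+\len(\nu)\leq n\}. \]
Choose a graph $G_\nu\subseteq[n]^2$ of each such shape. By Lemma \ref{Acyclic}, evaluation at the $G_\nu$ embeds $Z(E)$ in $R^I$.

Any $\zeta\in Z(RS_n)$ acts as an element of $Z(E)$, with image $(\zeta(G_\nu))_\nu$. The class sums in the statement are those of the $\overline{G_\mu}$ with $\mu\in I$. By Lemma \ref{Degree} they give a unitriangular matrix, so they form a basis. By Corollary \ref{Central} and Lemma \ref{Murphy}, the central elements $\ev_{2k}(m_\mu)$ with $\mu\in I$ also give a unitriangular matrix. This proves surjectivity.
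\end{proof}

\subsection{Blocks}

The algebra $\A_{2k}$ is cellular \cite{Xi}. Its cell modules $\Delta(\lambda)$, for $|\lambda|\leq k$, are obtained by base change from free $\Z[\bd]$-modules; we label them as in \cite{Eny13,Cre}. With $c(a)$ the content of a box $a$, put
\[ \lambda(t)=\frac{\prod_{i=0}^{|\lambda|-1}(1+(i-\delta)t)}{\prod_{a\in\lambda}(1-c(a)t)}. \]
Take $\theta=0$. In the semisimple complex case, $\sum_dl_dt^d$ acts on $\Delta(\lambda)$ as the scalar $\lambda(t)$. This is the formula of \cite[Section 4.2]{Cre}, shifted from $\theta=\delta/2$ as in Lemma \ref{Shift}. As it holds for infinitely many $\delta$, it holds over $\Z[\bd]$ and so over every $R$.

\begin{cor}
Let $R$ be any field and let $\delta\in R$. The cell modules $\Delta(\lambda)$ and $\Delta(\mu)$ lie in the same block of $\A_{2k}^R(\delta)$ if and only if $\lambda(t)=\mu(t)$ in $R(t)$.
\end{cor}

\begin{proof}
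By Theorem \ref{Main} the whole center acts on $\Delta(\lambda)$ through a homomorphism to $R$, which determines and is determined by $\lambda(t)$. The center is a product of finite-dimensional local algebras, one for each block, and each factor has at most one $R$-algebra homomorphism to $R$. So two cell modules lie in the same block exactly when their homomorphisms agree.
\end{proof}

Over $\mathbb{C}$ this is the criterion of \cite[Section 5]{Cre}, whose proof relies on the known classification of the blocks. In positive characteristic the blocks were described for $\delta\neq0$, in different terms, in \cite{BDK}. The argument above needs neither classification and includes $\delta=0$.

\end{document}
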